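# The height of watermelons with a wall for dissimilar walkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$p$ asymptotics of the height of $p$ nonintersecting Brownian excursions with unequal diffusion constants, where no determinantal formula is available. For periodic diffusion constants we obtain the average height and Fisher's survival exponents, with error terms of optimal order. For arbitrary diffusion constants in a compact subset of $(0,\infty)$, the variance of the height has exact order $p^{-1/3}$. The fluctuations are GOE Tracy–Widom if the top walkers are asymptotically alike. They are Gaussian, and of order one, if the diffusion constants are independent random variables.

## 1. Introduction

Vicious walkers, that is, random paths which may not meet, go back to Fisher [13]. Their exact theory uses determinants, and therefore needs identical walkers. Here we drop this assumption.

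Fix $\Lambda\ge1$ and *masses* $m_1,\dots,m_p\in[1/\Lambda,\Lambda]$. A *$p$-watermelon with a wall* is a family $X_1,\dots,X_p$ of paths on $[0,1]$, where

- $X_j$ is a Brownian bridge from $0$ to $0$ with variance $1/m_j$ per unit time,
- the bridges are conditioned on $0<X_1<\dots<X_p$ throughout $(0,1)$.

Section 2.1 makes the conditioning precise. The *height* is $H=\max_tX_p(t)$.

Closely related are *Fisher's exponents*. Independent Brownian motions with these variances stay positive and ordered up to time $t$ with probability of order $t^{-\gamma/2}$. Without the wall, this probability is of order $t^{-\gamma^\circ/2}$ [2].

If all masses are $1$, then $\gamma=p^2$ and $\gamma^\circ=p(p-1)/2$, and $X$ is the limit of lattice watermelons with $2n$ steps, divided by $\sqrt{2n}$. Their average height was found by de Bruijn, Knuth and Rice [6] for $p=1$, by Fulmek [16] for $p=2$, and by Feierl [12] for every fixed $p$. Experiments of Bonichon and Mosbah [3] suggested growth like $\sqrt p$. Confirming a prediction of [15], Liechty [20] proved
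$$2^{11/6}p^{1/6}\big(H-\sqrt{2p}\big)\Rightarrow\chi,$$
where $\chi$ has the GOE Tracy–Widom law. Edge universality for a slowly growing number of identically distributed walks is proved in [9].

Much less is known for unequal masses. Fisher and Gelfand [14] solved the case of three walkers without a wall. Cardy and Katori [7] gave an expansion around spatial dimension two. For certain special mass sequences, the configuration space is a Weyl chamber [17]. I know of no asymptotic result in $p$ for general masses.

The purpose of this paper is to supply such results. For an interval $I$ of $n$ indices, let $e(I)$ be the lowest Dirichlet eigenvalue of $-\sum_{j\in I}(2m_j)^{-1}\partial_j^2$ on the simplex of increasing $n$-tuples in $(0,1)$. For a periodic mass sequence with mean $\mu$, put
$$\beta=\frac2\pi\Big(6\mu\lim_{n\to\infty}n^{-3}e(\{1,\dots,n\})\Big)^{1/2}.\tag{1}$$
We shall prove
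$$\mathbb EH=\sqrt{\beta p/\mu}+O(p^{-1/6}),\qquad \gamma=\tfrac12\beta p^2+O(p),\qquad\gamma^\circ=\tfrac14\beta p^2+O(p).\tag{2}$$
Equal masses give $\beta=2$, and this case shows that the error terms cannot be improved in general. All other periodic sequences give $\beta>2$. We also treat random masses and the fluctuations of $H$; the statements are in Section 3.1.

The main tool is a virial identity for the walkers above a given one. Total positivity bounds its boundary term by the energy of a single walker. This turns energy estimates into estimates for mean positions, without the square-root loss of a convexity argument.

We work in the continuum throughout. We do not obtain a closed form for $\beta$, nor the limit law of $H$ for nonconstant periodic masses.

### 1.1. Notational conventions

The constants $c,C>0$, and those implied by $O$ and $\asymp$, depend only on $\Lambda$ unless stated otherwise. The symbols $\mathbb E$ and $\operatorname{Var}$ refer to fixed masses, and $\langle\cdot\rangle$ is an average over random masses. We write
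$$\mathcal W=\{0<x_1<\dots<x_p\},\qquad |x|^2=\sum_jm_jx_j^2,\qquad \mathcal T=-\sum_j\frac{\partial_j^2}{2m_j}.$$
Further, $x_0=0$, $g_j=x_j-x_{j-1}$, $\mathbf 1=(1,\dots,1)$ and $\ell=p^{-1/6}$. All operators carry Dirichlet boundary conditions.

### 1.2. Organization of the material

- Section 2 contains identities and inequalities valid for every $p$.
- Section 3 states and proves the asymptotic results.
- Appendix A contains a positivity lemma and the three theorems that we quote.

## 2. Exact relations

### 2.1. The watermelon as a ground state

Let $u>0$ solve $\mathcal Tu=0$ in $\mathcal W$ with zero boundary values. It is homogeneous of degree $\gamma$ [2]. Hence the normalized function $\psi\propto u\,e^{-|x|^2/4}$ is the ground state of
$$\mathcal H=\mathcal T+|x|^2/8,$$
with energy $\gamma/2+p/4$. (For this familiar reduction see [5].) Under the density $\psi^2$, the variable $|x|^2$ is chi-square with $2\gamma+p$ degrees of freedom.

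Let $Y$ be the stationary reversible diffusion
$$dY_j=m_j^{-1/2}dB_j+m_j^{-1}\partial_j\log\psi(Y)\,ds,$$
whose invariant density is $\psi^2$. Then $\sqrt t\,Y(\log t)$ is Brownian motion started at the apex and conditioned to stay in $\mathcal W$. Its bridge back to the apex is
$$X(t)=\frac{Y(s)}{2\cosh(s/2)},\qquad s=\log\frac t{1-t}.\tag{3}$$
We take (3) as the definition of the watermelon; compare [10]. Given its values outside a compact subinterval of $(0,1)$, the process $X$ is a Brownian bridge conditioned to stay in $\mathcal W$.

Subtract the equations for $Y$ and for its time reversal on $[0,r]$, as in Lyons and Zheng [21]. This gives $2(Y_j(s)-Y_j(0))=M(s)-\hat M(r)+\hat M(r-s)$, where $M$ and $\hat M$ are Brownian motions of variance $1/m_j$. Therefore
$$\Big\|\sup_{0\le s\le r}|Y_j(s)-Y_j(0)|\Big\|_q\le C_q\sqrt r\qquad(1\le q<\infty).\tag{4}$$

### 2.2. Walkers under pressure

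A *state* is a real $\varphi\in H_0^1(\mathcal W)$ with $\int\varphi^2=1$, extended by zero. Taking expectations under $\varphi^2$, put
$$T_j=\frac{\|\partial_j\varphi\|^2}{2m_j},\qquad z_j=\mathbb Ex_j,\qquad \bar g_j=z_j-z_{j-1}.$$
Hardy's inequality in the variable $x_j$ gives
$$\bar g_j^{-2}\le\mathbb Eg_j^{-2}\le8m_jT_j.\tag{5}$$
By Cauchy–Schwarz, $\|\partial_v\sqrt\rho\|$ does not increase if a density $\rho$ is replaced by a marginal or by an average of its translates.

Let $I=(a,b]$ be an interval of indices, and let $P_j>0$ be *pressures*. Consider the walkers of $I$ alone, with a wall in place of $x_a$. Let $h_I(P)$ be the minimum of $\sum_{j\in I}(T_j+P_j\bar g_j)$ over their states. By scaling, $h_I(\lambda P)=\lambda^{2/3}h_I(P)$.

**Lemma 1.** (i) *Every state of the walkers $1,\dots,p$ satisfies $\sum_{j\in I}(T_j+P_j\bar g_j)\ge h_I(P)$.*

(ii) *Every state $\varphi_1$ of the walkers $1,\dots,a$ can be extended to a state of all $p$ walkers with marginal $\varphi_1^2$, so that the sum of the terms $T_j+P_j\bar g_j$ increases by at most $h_{(a,p]}(P)+CP_{a+1}^{2/3}$.*

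*Proof.* For (i), freeze the coordinates outside $I$ and use $x_a$ as the wall.

For (ii), let $\varphi_2$ be the minimizer for $h_{(a,p]}$, and let $\eta$ be the normalized first sine function on $(0,\varepsilon)$. Put
$$\rho(y)=\int\varphi_2(y-s\mathbf 1)^2\eta(s)^2\,ds .$$
This smearing increases no $T_j$. It raises the first mean gap by at most $\varepsilon$ and leaves the other gaps unchanged. It also ensures $\|\partial_{\mathbf 1}\sqrt\rho\|\le\|\eta'\|=\pi/\varepsilon$.

Take the state $\varphi_1(x_1,\dots,x_a)\,\rho(x_{a+1}-x_a,\dots,x_p-x_a)^{1/2}$. Since $\int\sqrt\rho\,\partial_{\mathbf 1}\sqrt\rho=0$, the quantity $T_a$ increases by at most $C/\varepsilon^2$. Choose $\varepsilon=P_{a+1}^{-1/3}$. ∎

In particular, for $a<b<d$,
$$0\le h_{(a,d]}-h_{(a,b]}-h_{(b,d]}\le CP_{b+1}^{2/3}.\tag{6}$$
Put $\omega(I)=h_I(\mathbf 1)$ and $\omega_j=\omega((0,j])-\omega((0,j-1])$. Then $c\le\omega_j\le C$, and
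$$\omega(I)=\sum_{j\in I}\omega_j+O(1)=3\big(e(I)/4\big)^{1/3}+O(1).\tag{7}$$
The first equality follows from (6). For the second, note that $3(e/4)^{1/3}=\min_R(e/R^2+R)$. Confining the walkers to $(0,R)$ shows that this minimum is at least $\omega(I)$. Appending one more walker and freezing it shows, by (6), that it is at most $\omega(I)+C$.

### 2.3. Equilibria

For $\alpha\in\{0,1\}$ put
$$\mathcal G_\alpha(P)=\min_\varphi\sum_{j=1}^p\Big(T_j+P_j\bar g_j+\frac\alpha8m_j\operatorname{Var}x_j\Big),$$
and call a nonnegative minimizer an *equilibrium*. Let $E(P,y)$ be the ground state energy of
$$\mathcal H_{P,y}=\mathcal T+\sum_jP_jg_j+|x-y|^2/8 .$$
Then $\mathcal G_1(P)=\min_yE(P,y)$. The minimum is attained because $E(P,y)\to\infty$ as $|y|\to\infty$. So equilibria exist. With $P_{p+1}=0$, each equilibrium is the ground state of $\mathcal T+\sum_jV_j(x_j)$, where
$$V_j(x)=(P_j-P_{j+1})x+\alpha m_j(x-z_j)^2/8\tag{8}$$
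and $z$ is its own mean.

**Lemma 2.** *The state $\psi$ is an equilibrium for $\alpha=1$ and the pressures*
$$P_j=\tfrac14\sum_{i\ge j}m_iz_i.\tag{9}$$

*Proof.* For these pressures, $\mathcal H_{P,z}-\mathcal H$ is a constant. Using $\psi$ as a trial state gives $E(P,y)\le E(P,z)+|y-z|^2/8$. Since $E(P,\cdot)$ is convex by Lemma A(c), it is minimal at $z$. ∎

For an equilibrium put $A_a=\sum_{j>a}P_j\bar g_j$ and $T_0=0$.

**Lemma 3 (local virial identity).** *For $0\le a<p$,*
$$A_a=2\sum_{j>a}T_j+O\big(T_a+\alpha(p-a)\big).$$

*Proof.* The map which replaces $x_i$ by $x_a+t(x_i-x_a)$ for all $i>a$ is a linear bijection of $\mathcal W$. Push the density $\varphi^2$ forward under this map. In the energy, $\partial_i$ becomes $t^{-1}\partial_i$ for $i>a$, and $\partial_a$ becomes $\partial_a+(1-t^{-1})\sum_{i>a}\partial_i$. The energy is minimal at $t=1$. With $J_{ij}=\int\partial_i\varphi\,\partial_j\varphi$, we get
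$$\sum_{i>a}\mathbb E\big[(x_i-x_a)V_i'(x_i)\big]=2\sum_{i>a}T_i-\frac1{m_a}\sum_{i>a}J_{ai},$$
where the last term is absent if $a=0$.

By Lemma A(a), the matrix $J$ has nonpositive off-diagonal entries and nonnegative row sums. Hence
$$0\le-\sum_{i>a}J_{ai}\le J_{aa}=2m_aT_a.$$
Since $\mathbb EV_i'(x_i)=P_i-P_{i+1}$, the left side of the identity equals
$$A_a+\frac\alpha4\sum_{i>a}m_i\operatorname{Cov}(x_i-x_a,x_i).$$
For $\alpha=1$ these covariances are bounded, by Lemma A(b). ∎

**Lemma 4 (local minimality).** *For $0\le a<p$,*
$$0\le A_a+\sum_{j>a}T_j-h_{(a,p]}(P)\le CP_{a+1}^{2/3}+\alpha(p-a)/4.$$

*Proof.* The lower bound is Lemma 1(i). For the upper bound, take the marginal of the equilibrium on the first $a$ walkers, and extend it to a state $\tilde\varphi$ by Lemma 1(ii). (If $a=0$, take the minimizer for $h_{(0,p]}$.) For $\alpha=0$, comparison with $\tilde\varphi$ finishes the proof.

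For $\alpha=1$ we use the standard Gaussian localization. For $y=(y_j)_{j>a}$ put
$$\varphi_y=\tilde\varphi\prod_{j>a}(m_j/2\pi)^{1/4}e^{-m_j(x_j-y_j)^2/4}.$$
The quadratic form of $\mathcal H_{P,(z_1,\dots,z_a,y)}$ at $\varphi_y$ is at least $\mathcal G_1(P)\|\varphi_y\|^2$. Integrate this inequality over $y$. For each $j>a$, the Gaussian factor adds $1/8$ to $T_j$, and the term $m_j(x_j-y_j)^2/8$ contributes another $1/8$. Thus
$$\mathcal G_1(P)\le\sum_{j\le a}\Big(T_j+P_j\bar g_j+\tfrac18m_j\operatorname{Var}x_j\Big)+h_{(a,p]}(P)+CP_{a+1}^{2/3}+\frac{p-a}4,$$
where the sum refers to the equilibrium. Subtract this sum from both sides and drop the remaining variances. ∎

## 3. Asymptotics

### 3.1. Statement of the results

**Theorem 1.** *Let $(m_j)$ be a stationary ergodic sequence in $[1/\Lambda,\Lambda]$ with mean $\mu$. Almost surely, the limit in (1) exists and is constant, and*
$$\mathbb EH\sim\sqrt{\beta p/\mu},\qquad\gamma\sim\tfrac12\beta p^2,\qquad\gamma^\circ\sim\tfrac14\beta p^2.$$
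*For periodic masses, (2) holds, with constants depending also on the period. Moreover,*
$$2\big(\mu\,e^{-\langle\log m_1\rangle}\big)^{1/2}\le\beta\le2\big(\mu\langle1/m_1\rangle\big)^{1/2}.\tag{10}$$
*In particular, $\beta>2$ unless the masses are constant.*

**Theorem 2.** (a) *For all $p$ and all masses in $[1/\Lambda,\Lambda]$,*
$$\mathbb EH\asymp\sqrt p,\qquad\operatorname{Var}H\asymp p^{-1/3}.$$
(b) *Let the masses depend on $p$, and suppose that $m_{p-k}/m_p\to1$ for each fixed $k$. Then, whatever the other masses in $[1/\Lambda,\Lambda]$ are,*
$$(32\,m_p^2\,\mathbb EH)^{1/3}(H-\mathbb EH)\Rightarrow\chi-\mathbb E\chi.$$

**Theorem 3.** *Let the masses be independent and identically distributed in $[1/\Lambda,\Lambda]$, and not constant. Under the joint law of masses and paths,*
$$H-\sqrt{\beta p/\mu}\Rightarrow\mathcal N(0,\sigma^2),$$
*where $\sigma^2>0$ is given by (22).*

### 3.2. The mean positions

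Call $P$ *admissible* if $P_{j+1}\le P_j\le CP_{j+1}$ for $j<p$, and $\alpha(p+1-j)\le CP_j^{2/3}$ for all $j$.

**Proposition 1.** *For an equilibrium with admissible pressures, $T_j\le CP_j^{2/3}$ and*
$$z_j=\frac23\sum_{i\le j}\omega_iP_i^{-1/3}+O(P_j^{-1/3}).\tag{11}$$

*Proof.* Subtract the cases $j-1$ and $j$ of Lemma 4, and use (6). This gives $T_j+P_j\bar g_j\le CP_j^{2/3}$. Lemmas 3 and 4 now yield
$$A_a=\tfrac23h_{(a,p]}(P)+O(P_{a+1}^{2/3}).\tag{12}$$

Next we evaluate $h_{(a,p]}(P)$. Consider the walkers of $(a,p]$ alone, with $\alpha=0$. For $a<b<p$ and $q\in[P_{b+1},P_b]$, use the pressures $P_j$ for $j\le b$ and $q$ for $j>b$. These are admissible. The minimal energy is concave in $q$, and $\sum_{j>b}\bar g_j=A_b/q$ is a supergradient. The pressure is constant above $b$, so (12), applied to this system, and (7) give
$$A_b/q=\tfrac23q^{-1/3}\Big(\sum_{j>b}\omega_j+O(1)\Big).$$
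Start from the constant pressure $P_{a+1}$. For $b=a+1,\dots,p-1$ in turn, lower $q$ from $P_b$ to $P_{b+1}$. The errors telescope, and we obtain
$$h_{(a,p]}(P)=\sum_{j>a}\omega_jP_j^{2/3}+O(P_{a+1}^{2/3}).\tag{13}$$

Thus $A_a=\frac23\sum_{j>a}\omega_jP_j^{2/3}+r_a$, with $r_a=O(P_{a+1}^{2/3})$ and $r_p=0$. Since $\bar g_i=(A_{i-1}-A_i)/P_i$, the error in (11) equals
$$\frac{r_0}{P_1}-\frac{r_j}{P_j}+\sum_{i<j}r_i\Big(\frac1{P_{i+1}}-\frac1{P_i}\Big).$$
The $i$-th summand is $O(P_{i+1}^{-1/3}-P_i^{-1/3})$, so this sum telescopes too. ∎

From now on, $z$ and $P$ belong to the watermelon state $\psi$, as in (9). We claim that
$$P_j\asymp(p+1-j)\sqrt p\quad\text{for all }j,\qquad z_j\asymp\sqrt p\quad\text{for }j\ge p/2.\tag{14}$$
Comparison with unit masses gives $\sum_jT_j\le\Lambda(p^2/2+p/4)$. By (5) and Hölder's inequality,
$$z_j\ge j^{3/2}\Big(\sum_{i\le j}\bar g_i^{-2}\Big)^{-1/2}\ge cj^{3/2}/p.$$
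This proves the lower bounds in (14). Since $z_j$ increases, $P$ is admissible. Then (11) gives $z_p\le C\sqrt p$, and the upper bounds follow.

### 3.3. The order of the fluctuations

**Proposition 2.** *Let $1\le K\le(p+1)/2$ and $S=x_{p+1-K}+\dots+x_p$. Under $\psi^2$,*
$$\mathbb E\exp\frac{|S-\mathbb ES|}{K^{2/3}\ell}\le C.$$

*Proof.* We have $S=\sum_jn_jg_j$ with $n_j=\min(K,p+1-j)$. Let $f=\pm c\sqrt p/K$ with $c$ small. By (14), the differences of consecutive terms of $P+fn$ are between $\frac12$ and $\frac32$ times those of $P$. So $P+fn$ is admissible. Let $\mathbb E_f$ refer to an equilibrium for $P+fn$ with $\alpha=1$. By (11) and (14),
$$|\mathbb E_fS-\mathbb ES|\le C|f|\sum_jn_j^2P_j^{-4/3}+C\sum_{j>p-K}P_j^{-1/3}\le CL,\qquad L:=K^{2/3}\ell.$$
Using this equilibrium as a trial state for $P$, we get
$$\mathcal G_1(P+fn)\ge\mathcal G_1(P)+f\,\mathbb ES-C|f|L.$$

The operator $\mathcal H_{P,z}+fS$ is bounded below by $\mathcal G_1(P+fn)$, and $\mathcal H_{P,z}\psi=\mathcal G_1(P)\psi$. Testing with $\psi F$ therefore gives
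$$\sum_j\frac{\mathbb E(\partial_jF)^2}{2m_j}+f\,\mathbb E\big[(S-\mathbb ES)F^2\big]\ge-C|f|L\,\mathbb EF^2.$$
Put $\xi=-\operatorname{sgn}(f)(S-\mathbb ES)/L$ and $F=e^{\xi/2}$. This is allowed, since $\psi$ has Gaussian decay. As $K/L^2\asymp|f|L$, we obtain $\mathbb E\xi e^\xi\le C\,\mathbb Ee^\xi$. The convex function $\log\mathbb Ee^{t\xi}$ vanishes at $t=0$ and has slope at most $C$ at $t=1$. Hence $\mathbb Ee^\xi\le e^C$, for both signs of $f$. ∎

*Proof of Theorem 2(a).* For $n\ge0$, let $U_n$ be the maximum of $(Y_p(s)-z_p)/\ell$ over the window $n\ell^2\le|s|\le(n+1)\ell^2$. By stationarity, (4), and Proposition 2 with $K=1$, we have $\|U_n\|_q\le C_q$.

In this window, $\cosh(s/2)\ge1+n^2\ell^4/8$. Also $z_p\ell^3\asymp1$. So (3) shows, for every real $R$ with $R\ell\ge-z_p/2$, that
$$2X_p\ge z_p+R\ell\ \text{ somewhere in the }n\text{-th window}\quad\Longrightarrow\quad U_n\ge R+cn^2.\tag{15}$$
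A union bound over $n$, together with $2H\ge Y_p(0)$, gives
$$\|H-z_p/2\|_q\le C_q\ell.\tag{16}$$
This proves $\mathbb EH\asymp\sqrt p$ and the upper bound on the variance.

For the lower bound put $r=\ell^2/4$. By (3) and Proposition 2, with probability at least $\frac12$ both values $X_p(\frac12\pm r)$ exceed $z_p/2-C\ell$. Given everything else, the top path between these two times is a Brownian bridge conditioned to stay above its neighbour (or above the wall, if $p=1$). It stochastically dominates the unconditioned bridge [8, Lemma 2.6]. Hence $\mathbb P(H>\mathbb EH+\ell)\ge c$. ∎

### 3.4. The average height and Fisher's exponents

For numbers $\mu,w\in[c,C]$ put
$$\beta=\frac{4\sqrt2}{3\pi}\mu^{1/2}w^{3/2},\qquad\Delta=1+\max_{I\subset(0,p]}\Big(\Big|\sum_{j\in I}(m_j-\mu)\Big|+\Big|\sum_{j\in I}(\omega_j-w)\Big|\Big),$$
where $I$ runs over intervals. Note that $\Delta\le Cp$.

**Proposition 3.** *For arbitrary masses,*
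$$\mathbb EH=\sqrt{\beta p/\mu}+O(\Delta^{2/3}\ell),\qquad\gamma=\tfrac12\beta p^2+O(p\Delta),\qquad\gamma^\circ=\tfrac14\beta p^2+O(p\Delta).$$

*Proof.* **A differential equation.** Let $s\in[0,p]$ be a continuous index. On $(j-1,j]$ put $m(s)=m_j$ and $\omega(s)=\omega_j$, and let $P(s)$ decrease linearly from $P_j$ to $P_{j+1}$. Then $P(s)\asymp(p-s)\sqrt p$. Define
$$\zeta(s)=\tfrac23\int_0^s\omega P^{-1/3}.$$
By (11) and monotonicity of $P$, we have $\zeta(s)=z_j+O(P_j^{-1/3})$ on $(j-1,j]$. So (9) becomes
$$\zeta'=\tfrac23\omega P^{-1/3},\qquad P'=-\tfrac14m\zeta+O(P^{-1/3}).$$

Introduce $Q$, $\theta$, $\Psi$ and $\nu$ by
$$\sqrt Q\sin\theta=\sqrt{\mu/8}\;\zeta,\qquad\sqrt Q\cos\theta=\sqrt w\,P^{1/3},$$
$$\Psi=Q(\theta+\sin\theta\cos\theta),\qquad\nu=\frac\omega w-\frac m\mu .$$
The angle $\theta$ increases from $0$ to $\pi/2$, and $\tan\theta\le C\varrho$, where $\varrho(s)=(p/(p-s))^{1/3}$. Using the identity $\Psi'=\theta Q'+2\sqrt Q\cos\theta\,(\sqrt Q\sin\theta)'$, we find
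$$Q'=\frac{\pi\beta}4\nu\tan\theta+O(P^{-2/3}),\qquad\Psi'=\theta Q'+\frac{\pi\beta}4\frac\omega w.$$
Now $\int_0^pP^{-2/3}=O(1)$, $\Psi(0)=0$ and $\Psi(p)=\frac\pi2Q(p)$. Integration gives
$$Q(p)=\frac\beta2\int_0^p\Big(\frac\omega w+\nu\,\theta\tan\theta\Big)+O(1),\tag{17}$$
$$Q(0)=\frac\beta2\int_0^p\Big(\frac\omega w-\nu\big(\tfrac\pi2-\theta\big)\tan\theta\Big)+O(1).$$

The three functions $\tan\theta$, $\theta\tan\theta$ and $(\frac\pi2-\theta)\tan\theta$ are increasing, and the last is at most $1$. Integrals of $\nu$ over intervals are $O(\Delta)$. The second mean value theorem therefore gives, first for $Q(0)$ and then for all $s<p$,
$$Q(s)=\tfrac12\beta p+O(\Delta\varrho(s)),\qquad\Psi(s)=\tfrac14\pi\beta s+O(\Delta\varrho(s)).\tag{18}$$

**The height.** By (16), $\mathbb EH=\zeta(p)/2+O(\ell)$. Since $Q(p)=\mu\zeta(p)^2/8$, equation (17) becomes
$$(\mathbb EH)^2=\frac\beta\mu\int_0^p\Big(\frac\omega w+\nu\,\theta\tan\theta\Big)+O(p^{1/3}).\tag{19}$$
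Use the second mean value theorem for $s\le p-\Delta$, and the bound $|\nu|\le C$ for $s>p-\Delta$. This shows that the integral is $p+O(p^{1/3}\Delta^{2/3})$, which proves the first claim.

**The exponent with a wall.** We have $\mathbb E|x|^2=2\gamma+p$, and the variances of the $x_j$ are bounded. So $|z|^2=2\gamma+O(p)$. By (9), $A_0=|z|^2/4$. Hence (12) and (13) give
$$h_{(0,p]}(P)=\sum_j\omega_jP_j^{2/3}+O(p)=\tfrac34\gamma+O(p).\tag{20}$$
It follows that $\int_0^p(m\zeta^2/8+\omega P^{2/3})=\gamma+O(p)$. The functions $\zeta^2$ and $P^{2/3}$ are monotone and $O(p)$, so replacing $m,\omega$ by $\mu,w$ costs $O(p\Delta)$. By (18),
$$\gamma=\int_0^pQ+O(p\Delta)=\tfrac12\beta p^2+O(p\Delta).$$

**The exponent without a wall.** The ground state energy of $\mathcal H$ on $\{x_1<\dots<x_p\}$ is $E^\circ=\gamma^\circ/2+p/4$. Let $p\ge3$ and $a=\lceil p/2\rceil$. By (7), reversing the order of the masses changes $\Delta$ by at most a constant factor. Imposing $x_a<0<x_{a+1}$ splits the system into two systems with a wall. This gives $E^\circ\le\beta p^2/8+O(p\Delta)$.

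For the lower bound, drop the terms of $\mathcal H$ with index $a$. Let $z^+$ and $P^+$ belong to the system with a wall formed by the walkers $j>a$, and let $\Pi^+$ be its first pressure. Use
$$m_jx_j^2/8\ge\lambda m_jz_j^+x_j/4-\lambda^2m_j(z_j^+)^2/8$$
and freeze $x_1,\dots,x_a$. In any state, the walkers $j>a$ then contribute at least
$$\lambda\Pi^+\mathbb Ex_a+\lambda^{2/3}h_{(a,p]}(P^+)-\lambda^2|z^+|^2/8 .$$
For $\lambda=1$, the last two terms sum to $\beta p^2/16+O(p\Delta)$, by (20).

In the same way, the walkers $j<a$ contribute at least $-\Pi^-\mathbb Ex_a+\beta p^2/16-O(p\Delta)$. Choose $\lambda=\Pi^-/\Pi^+$, so that $\mathbb Ex_a$ cancels. By (18) at $s=0$, we have $\lambda=1+O(\Delta/p)$. So this choice of $\lambda$ costs only $O(p\Delta)$. ∎

*Proof of Theorem 1.* By (6) and Kingman's theorem, $\omega((0,n])/n$ converges almost surely to a constant $w$. By (7), $e((0,n])/n^3\to4w^3/27$, so the two definitions of $\beta$ agree. Moreover, $\Delta=o(p)$.

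If the masses have period $q$, the sequence $\omega((0,nq])$ is superadditive and becomes subadditive after adding $C$. It therefore equals $wnq+O(1)$, and $\Delta=O(q)$. In both cases, apply Proposition 3.

It remains to prove (10). For a common mass $m$, we have $e((0,n])=\frac{\pi^2}{2m}\sum_{k\le n}k^2$. In general, $e(I)$ is a minimum of linear functions of $(1/m_j)$, hence concave in these variables. Also, $2e(I)$ is the first eigenvalue of $-\nabla^2$ on the image of a fixed simplex under $\operatorname{diag}(\sqrt{m_j})$. By Theorem B, $\log e(I)$ is convex in $(\log m_j)$. Jensen's inequality gives
$$\frac{\pi^2}6e^{-\langle\log m_1\rangle}\le\lim_{n\to\infty} n^{-3}e((0,n])\le\frac{\pi^2}6\langle1/m_1\rangle,$$
which is (10). ∎

### 3.5. Independent masses

*Proof of Theorem 3.* Put $N(s)=\int_0^s(\omega/w-1,\ m/\mu-1)$. We first show that $N(p\,\cdot)/\sqrt p$ converges to a planar Brownian motion.

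By (6), changing one mass changes $\omega(I)$ by $O(1)$, and $\langle\omega(I)\rangle=w|I|+O(1)$. The bounded differences inequality and (7) give
$$\langle\|N(t)-N(s)\|^4\rangle\le C(t-s)^2.$$
By Kolmogorov's criterion the rescaled processes are tight, and the oscillation of $N$ on an interval of length $n$ has mean $O(\sqrt n)$. In particular, $\Delta=O(\sqrt p)$ in probability.

The increment of $N$ over an integer interval $I$ differs by $O(1)$ from the centred vector
$$\Xi_I=\Big(\frac{\omega(I)-\langle\omega(I)\rangle}w,\ \sum_{j\in I}\Big(\frac{m_j}\mu-1\Big)\Big).$$
These vectors are independent for disjoint intervals, and additive up to $O(1)$. So $\operatorname{Cov}(\Xi_{(0,n]})/n$ changes by $O(n^{-1/2})$ when $n$ is doubled. It therefore converges along powers of two to a matrix $\Sigma$, with $\Sigma_{22}>0$.

Cut $(0,p]$ into blocks whose common length is a power of two of order $p^{2/3}$. The total cutting error is $O(p^{1/3})$, and incomplete blocks are negligible. Lyapunov's theorem gives convergence to a Brownian motion $(B^1,B^2)$ with covariance $\Sigma$.

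Define $\theta_0(v)$ for $0\le v<1$ by $\theta_0+\sin\theta_0\cos\theta_0=\pi v/2$, and put $\Gamma=\theta_0\tan\theta_0$. Then $\Gamma(v)=O((1-v)^{-1/3})$. By (18), $\theta(pv)\to\theta_0(v)$ in probability, uniformly on $[0,1-\delta]$ for each $\delta>0$. Since $\theta\tan\theta$ is monotone, integration by parts lets us pass to the limit in this part of (19).

On the remaining part, apply the second mean value theorem to the dyadic blocks $[p-2^{i+1},p-2^i]$. This gives
$$\Big\langle\Big|\int_{(1-\delta)p}^p\nu\,\theta\tan\theta\Big|\Big\rangle\le Cp^{1/3}+C\sum_{1\le2^i\le\delta p}(p2^{-i})^{1/3}2^{i/2}\le Cp^{1/3}+C\delta^{1/6}\sqrt p.$$
Letting $p\to\infty$ and then $\delta\to0$, we deduce from (19) that
$$\mathbb EH-\sqrt{\beta p/\mu}\ \Rightarrow\ \tfrac12\sqrt{\beta/\mu}\int_0^1\big((1+\Gamma)\,dB^1-\Gamma\,dB^2\big).\tag{21}$$
The limit is a centred Gaussian variable with variance
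$$\sigma^2=\frac\beta{4\mu}\int_0^1\Big((1+\Gamma)^2\Sigma_{11}-2\Gamma(1+\Gamma)\Sigma_{12}+\Gamma^2\Sigma_{22}\Big)dv.\tag{22}$$
The integrand is nonnegative. As a polynomial in $\Gamma$, it vanishes identically only if $\Sigma=0$. Since $\Gamma$ is strictly increasing, $\sigma^2>0$. Finally, $H-\mathbb EH\to0$ in $L^2$ by Theorem 2(a). ∎

### 3.6. The Tracy–Widom limit

*Proof of Theorem 2(b).* The statement is invariant under multiplying all masses by a constant, so assume $m_p=1$. Put $\kappa=(\sqrt2\,z_p)^{-1/3}\asymp\ell$ and
$$\mathcal L_k(\tau)=\kappa^{-1}\Big(X_{p+1-k}\big(\tfrac12+\kappa^2\tau\big)-\tfrac12z_p\Big).$$
By (3), for bounded $\tau$ we have $s=4\kappa^2\tau+O(\kappa^6)$ and
$$\mathcal L_k(\tau)=\big(1+O(\kappa^4)\big)\frac{Y_{p+1-k}(s)-z_p}{2\kappa}-2^{-1/2}\tau^2+O(\kappa^4).$$

**Tightness.** By (11), the nonnegative variable $Y_p-Y_{p+1-k}$ has mean $O_k(\ell)$. Together with Proposition 2 and (4), this shows that the ensembles $\mathcal L$ are tight. Let $\mathcal L^\infty$ be a subsequential limit. Then
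$$\sup_\tau\big\|\mathcal L_1^\infty(\tau)+2^{-1/2}\tau^2\big\|_2\le C.\tag{23}$$
By (5) and Proposition 1, $\mathbb Eg_{p+1-k}^{-2}=O_k(\ell^{-2})$. Hence the limit curves are almost surely strictly ordered at each fixed time.

**The Gibbs property.** Given everything else, the top $K$ curves of $\mathcal L$ on an interval are Brownian bridges, conditioned to stay ordered above the next curve. Their variances tend to $1$.

Suppose that the end values are strictly ordered and lie above the lower curve. Then the conditioning event has positive probability and a null boundary. So the conditional law is weakly continuous in the end values, the lower curve and the variances. It follows that $\mathcal L^\infty$ is nonintersecting and has the Brownian Gibbs property.

**Identification.** By (23) and Theorem C,
$$\mathcal L_k^\infty(\tau)=2^{-1/2}\mathcal R_k(\tau)+\mathfrak a\tau+\mathfrak b,$$
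with $(\mathfrak a,\mathfrak b)$ independent of $\mathcal R$. The bound (23) forces $\mathfrak a=0$. By independence and Proposition 2,
$$\operatorname{Var}\mathfrak b\le\operatorname{Var}\Big(\frac1K\sum_{k\le K}\mathcal L_k^\infty(0)\Big)\le CK^{-2/3}$$
for every $K$. So $\mathfrak b$ is a constant.

By (15) with negative $R$, the location of the maximum of $\mathcal L_1$ is tight. Along the subsequence, Theorem D therefore gives
$$\kappa^{-1}(H-z_p/2)\Rightarrow2^{-7/6}\chi+\mathfrak b.$$
The means converge as well, by (16), so centring removes $\mathfrak b$. Finally, $2^{7/6}/\kappa\sim(32\,\mathbb EH)^{1/3}$. ∎

## Appendix A. Background information

### A.1. Total positivity and log-concavity

**Lemma A.** *Let $\varphi$ be the ground state of $\mathcal T+\sum_jV_j(x_j)$, with $V_j$ as in (8). Put $J_{ij}=\int\partial_i\varphi\,\partial_j\varphi$.*

(a) *We have $J_{ij}\le0$ for $i\ne j$, and $\sum_iJ_{ij}\ge0$ for every $j$.*

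(b) *If $\alpha=1$, then $\operatorname{Var}x_j\le1/m_j$.*

(c) *The energy $E(P,y)$ is convex in $y$.*

*Proof.* Let the wall be at a variable position $x_0$. By the Feynman–Kac formula, $\varphi(x-x_0\mathbf 1)$ is a normalized limit, as $t\to\infty$, of
$$\mathbb E_x\Big[\exp\Big(-\int_0^t\sum_jV_j(B_j-x_0)\Big);\ x_0<B_1<\dots<B_p\text{ on }[0,t]\Big],\tag{24}$$
where the $B_j$ are independent Brownian motions with variances $1/m_j$.

(a) Discretize time in (24). The integrand becomes a product of one-dimensional Gaussian kernels, factors $e^{-\delta V_j(y_j-x_0)}$ with $V_j$ convex, and indicators of the ordering. Each factor is log-supermodular in all the variables, including $x_0$. Products, marginals [19] and limits preserve this property. So $\varphi(x-x_0\mathbf 1)$ is log-supermodular in $(x_0,x)$. For $\varepsilon>0$ and $i\ne j$, this gives
$$\varphi(x+\varepsilon\mathbf e_i)\varphi(x+\varepsilon\mathbf e_j)\le\varphi(x)\varphi(x+\varepsilon\mathbf e_i+\varepsilon\mathbf e_j),$$
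$$\varphi(x+\varepsilon\mathbf e_j)\varphi(x+\varepsilon\mathbf 1)\ge\varphi(x)\varphi(x+\varepsilon\mathbf e_j+\varepsilon\mathbf 1).$$
Integrate over $x$, use
$$\int\varphi(x)\varphi(x+v)\,dx=1-\tfrac12v^{\mathsf T}Jv+o(|v|^2),$$
and let $\varepsilon\to0$.

(b) Write $\sum_jV_j=|x-y|^2/8+\text{const}$. Then $\varphi\,e^{|x-y|^2/4}$ is a normalized limit of the probability that an Ornstein–Uhlenbeck process started at $x$ stays in the convex set $\mathcal W$. It is log-concave by Prékopa's theorem. So $\varphi^2$ is $e^{-|x-y|^2/2}$ times a log-concave function, and the Brascamp–Lieb variance inequality [4] applies.

(c) The potential of $\mathcal H_{P,y}$ is jointly convex in $(x,y)$. By Prékopa's theorem, the corresponding expectation (24) is log-concave in $y$. Its exponential decay rate in $t$ is $E(P,y)$; compare [4]. ∎

### A.2. Quoted theorems

Theorem B is used only for the lower bound in (10), and hence for the assertion $\beta>2$. Theorems C and D are used only for Theorem 2(b). We write $\mathcal R$ for the parabolic Airy line ensemble, so that $\mathcal R_1(\tau)+\tau^2$ is the Airy$_2$ process.

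**Theorem B** (Faifman and Polterovich [11, Theorem 1.1]). *For a convex body $K$ and a positive definite matrix $M$, the first Dirichlet eigenvalue of $M^tK$ is a log-convex function of $t$.*

**Theorem C** (Aggarwal and Huang [1]). *Let $\mathcal L_1>\mathcal L_2>\cdots$ be a line ensemble on $\mathbb R$ with the Brownian Gibbs property of variance $1$. Suppose that for every $\varepsilon>0$ there is $K_\varepsilon$ such that*
$$\mathbb P\big(|\mathcal L_1(\tau)+2^{-1/2}\tau^2|\le\varepsilon\tau^2+K_\varepsilon\big)\ge1-\varepsilon\quad\text{for all }\tau.$$
*Then $\mathcal L$ has the law of $2^{-1/2}\mathcal R$ shifted by an independent random affine function.*

**Theorem D** (Johansson [18]). *The variable $\max_\tau\mathcal R_1(\tau)$ has the law of $2^{-2/3}\chi$.*
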